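\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{The Harrell--Hermi inequalities for Riesz means by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the differential and difference inequalities of
Harrell and Hermi for the Riesz means
$$R_\sigma(z):=\sum_{\lambda_j<z}(z-\lambda_j)^\sigma$$
of the Dirichlet eigenvalues of a bounded domain in $\R^d$, for every
$\sigma>0$ and with the original constants. One finite sum of nonnegative terms
is estimated in two ways: by rows with the variational principle, and by
columns with Bessel's inequality. This replaces the sum rules, trace
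identities, and cancellations of the earlier proofs.
\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain, and let
$0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $\Omega$
with Dirichlet conditions. No regularity of $\partial\Omega$ is assumed; the
operator acts on $\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$.

Since the work of Payne, P\'olya, and Weinberger \cite{PPW} these numbers have
been known to satisfy inequalities in which $\Omega$ does not appear. A central
one is due to H.~C. Yang \cite{Yang,Ash}: for all real $z$,
\begin{equation}\label{yang}
\sum_j(z-\lambda_j)_+^2\le\frac4d\sum_j\lambda_j\,(z-\lambda_j)_+,
\end{equation}
where $a_+:=\max(a,0)$. Harrell and Stubbe \cite{HS1} derived \eqref{yang} from
a trace identity and found analogues with other powers. From that identity
Harrell and Hermi \cite[Theorem 2.1]{HH1} obtained differential inequalities
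for Riesz means, restated below as Theorem~\ref{main}. These imply, for
instance, the Weyl-type bound
$$
\lambda_{k+1}\le\Big(1+\frac4d\Big)\Big(\frac kj\Big)^{2/d}\,
\frac1j\sum_{\ell\le j}\lambda_\ell,\qquad k\ge j .
$$

Other routes to the theorem have since appeared. Ashbaugh and Hermi \cite{AH}
prove the Harrell--Stubbe inequalities with trial functions. In \cite{HH2}
Harrell and Hermi reduce all exponents to \eqref{yang}, by a weighted Chebyshev
inequality when $\sigma<2$ and by Riesz iteration \cite{AL} when $\sigma>2$.
The shortest complete proof known to us joins this reduction to the sum-rule
proof of \eqref{yang}, of which a concise recent account is
\cite[Lemma 2.2]{WX}.

Our purpose is to remove the sum rules from the argument. The idea is that two
Hermitian matrices $A$ and $B$ always satisfy
\begin{equation}\label{idea}
\tr(A_+^2B)\le\tr(A_+^2B_+)\le\tr(A^2B_+),
\end{equation}
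simply because $B\le B_+$ and $A_+^2\le A^2$. When $A=z+\Delta$ and $B$ is the
conjugate of $A$ by a plane wave, the outer members can be read off at once,
and comparing them gives \eqref{yang}. We shall write this comparison with
finite sums, so that no facts about traces are needed.

The use of plane waves is not new. Eigenfunctions multiplied by plane waves
occur in Bethe's sum rule \cite{Bethe} and in lower bounds for Riesz means
\cite{Lap}, \cite[\S3]{HH2}. The closest work is that of Harrell and Stubbe
\cite[\S3]{HS2} (see also \cite[\S2]{Stu}), who insert plane waves into a trace
identity for commutators and let the frequency tend to zero, as we do. What we
have not seen before is the replacement of that identity by \eqref{idea}. The
proofs are compared in Section~\ref{comparison}.

\section{Inequalities for Riesz means from a finite double sum}\label{body}

For real $z$ and $\sigma$ write
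$$
a_j:=z-\lambda_j,\qquad R_\sigma(z):=\sum_j a_j^\sigma .
$$
\emph{Every sum in this section runs over the finitely many indices whose
eigenvalues are less than $z$.}

\begin{theorem}[Harrell--Hermi]\label{main}
Let $z\ge\lambda_1$. If $0<\sigma\le2$, then
\begin{equation}\label{small}
R_{\sigma-1}(z)\ge\Big(1+\frac d4\Big)\frac{R_\sigma(z)}z,\qquad
R_\sigma'(z)\ge\Big(\sigma+\frac{d\sigma}4\Big)\frac{R_\sigma(z)}z,
\end{equation}
and $R_\sigma(z)/z^{\sigma+d\sigma/4}$ is nondecreasing. If
$2\le\sigma<\infty$, then
\begin{equation}\label{large}
R_{\sigma-1}(z)\ge\Big(1+\frac d{2\sigma}\Big)\frac{R_\sigma(z)}z,\qquad
R_\sigma'(z)\ge\Big(\sigma+\frac d2\Big)\frac{R_\sigma(z)}z,
\end{equation}
and $R_\sigma(z)/z^{\sigma+d/2}$ is nondecreasing.
\end{theorem}

\begin{remarks}\label{rks}
1. If $\sigma\le1$ and $z$ is an eigenvalue, then $R_\sigma$ is not
differentiable at $z$, and $R_\sigma'(z)$ may be read as either one-sided
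derivative. The left one is $\sigma R_{\sigma-1}(z)$, and the right one is
larger, possibly $+\infty$.

2. In all other cases $R_\sigma'=\sigma R_{\sigma-1}$, so the first inequality
of each pair implies the second. The second has the form
$zR_\sigma'\ge pR_\sigma$. It gives the continuous function
$R_\sigma(z)/z^p$ a nonnegative derivative between eigenvalues, and
monotonicity follows. Hence only the first inequalities need proof.
\end{remarks}

The Laplacian enters only through the case $\sigma=2$, which we treat first.

\begin{lemma}\label{lem}
Inequality \eqref{yang} holds for every real $z$.
\end{lemma}

\begin{proof}
Take real orthonormal eigenfunctions $u_j$, a coordinate $x_\alpha$, and $t>0$.
The function $v_j:=e^{itx_\alpha}u_j$ lies in $H^1_0(\Omega)$ and satisfies
\begin{equation}\label{product}
(z+\Delta)v_j=e^{itx_\alpha}\big((a_j-t^2)u_j+2it\,\partial_\alpha u_j\big),
\end{equation}
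so it belongs to the domain of the Laplacian. Put
$$
p_{jk}:=|(v_j,u_k)|^2=\Big|\int_\Omega e^{itx_\alpha}u_ju_k\,dx\Big|^2=p_{kj}.
$$
The operator $z+\Delta$ multiplies $u_k$ by $a_k$. By the variational principle
it is nonpositive on the orthogonal complement of $\{u_k:\lambda_k<z\}$. This
fact, and Bessel's inequality for $(z+\Delta)v_k$, give respectively
\begin{align}
\sum_k a_k\,p_{jk}&\ge\big((z+\Delta)v_j,v_j\big)=a_j-t^2,\label{rows}\\
\sum_j a_j^2\,p_{jk}&\le\|(z+\Delta)v_k\|^2
=(a_k-t^2)^2+4t^2\|\partial_\alpha u_k\|^2.\label{cols}
\end{align}
For the two equalities, separate the real and imaginary parts inside the
parentheses in \eqref{product}, and note that the inner product in \eqref{rows}
is real. Hence
\begin{equation}\label{chain}
\sum_j a_j^2(a_j-t^2)\ \le\ \sum_{j,k}a_j^2a_k\,p_{jk}\ \le\
\sum_k a_k\big((a_k-t^2)^2+4t^2\|\partial_\alpha u_k\|^2\big).
\end{equation}
Subtracting the first member from the last and dividing by $t^2$, we get
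$$
\sum_j a_j(a_j-t^2)\le4\sum_j a_j\|\partial_\alpha u_j\|^2 .
$$
Let $t\to0$ and sum over $\alpha$, using $\|\nabla u_j\|^2=\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\lambda_j=z-a_j$, we have
$\sum_j\lambda_ja_j^{\sigma-1}=zR_{\sigma-1}-R_\sigma$.

\medskip\noindent
Case I. $\sigma\le2$. With $\zeta:=z/(1+\frac d4)$, the lemma says that
$R_2\le\zeta R_1$. The numbers $a_j-\zeta$ and
$a_j^{\sigma-2}-\zeta^{\sigma-2}$ have a nonpositive product, so
$$
R_\sigma-\zeta R_{\sigma-1}=\sum_j a_j^{\sigma-2}\,a_j(a_j-\zeta)
\le\zeta^{\sigma-2}(R_2-\zeta R_1)\le0 .
$$
This gives \eqref{small}, which coincides with \eqref{large} when $\sigma=2$.

\medskip\noindent
Case II. $\sigma>2$. Here we follow \cite{HH2}. The positive measure
$d\mu(s):=\frac12\sigma(\sigma-1)(\sigma-2)s^{\sigma-3}\,ds$ on $(0,\infty)$
satisfies, for $a>0$,
$$
\int(a-s)_+^2\,d\mu(s)=a^\sigma,\qquad
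\int(a-s)_+\,d\mu(s)=\frac\sigma2\,a^{\sigma-1}.
$$
Replace $z$ by $z-s$ in \eqref{yang} and integrate against $\mu$. The result is
$$
R_\sigma\le\frac{2\sigma}d\sum_j\lambda_ja_j^{\sigma-1}
=\frac{2\sigma}d\,(zR_{\sigma-1}-R_\sigma),
$$
which gives \eqref{large}. The other assertions follow from
Remarks~\ref{rks}.
\end{proof}

The chain \eqref{chain} is \eqref{idea} for $A=z+\Delta$ and
$B=e^{itx_\alpha}Ae^{-itx_\alpha}$. It also shows where the special exponent
$2$ comes from: it is the exponent in Bessel's inequality.

\section{Comparison of proofs}\label{comparison}

Nothing in this section is needed for Theorem~\ref{main}. The proofs in
\cite{HH1}, in \cite{AH}, and in \cite{WX} combined with \cite{HH2} all rest on
the gap formula
$$
-2(\partial_\alpha u_j,u_k)=(\lambda_k-\lambda_j)\,b_{jk},\qquad
b_{jk}:=(x_\alpha u_j,u_k).
$$
It introduces the differences $\lambda_k-\lambda_j$, which take both signs and
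must then be dealt with.

In \cite{HH1} this is done with the trace identity of \cite{HS1}, a calculus
lemma on divided differences of powers, and an estimate of a remainder in three
ranges of $\sigma$. In \cite{AH} it is done with projected trial functions, a
sharpened Cauchy--Schwarz inequality, and a symmetrization, followed for
$\sigma>2$ by a trapezoidal estimate and a remainder series.

The third and shortest route uses Parseval's identity to turn the gap formula
into the sum rules
$$
\sum_{k=1}^\infty(\lambda_k-\lambda_j)b_{jk}^2=1,\qquad
\sum_{k=1}^\infty(\lambda_k-\lambda_j)^2b_{jk}^2=4\|\partial_\alpha u_j\|^2 .
$$
These are combined into a double series, whose general term is factored. The
series is then split at $z$: one part cancels in pairs, and the other has a
sign.

In Section~\ref{body} all of these steps are replaced by \eqref{chain}. No
infinite series occurs, no difference of two eigenvalues is formed, and the one
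double sum is never split. The termwise comparison in Case~I, a standard device
for sums whose terms change sign once, replaces Chebyshev's inequality. Case~II
is that of \cite{HH2}, and we claim no simplification there.

The gain is in the argument and not in the bound. If one does expand in all the
eigenfunctions, the amounts lost in the two inequalities of \eqref{chain} are
found to be
$$
\sum_{\lambda_j<z\le\lambda_k}(z-\lambda_j)^2(\lambda_k-z)\,p_{jk}
\qquad\text{and}\qquad
\sum_{\lambda_j<z\le\lambda_k}(z-\lambda_j)(\lambda_k-z)^2\,p_{jk}.
$$
Their total is, up to sign, the remainder in the plane-wave identity of
\cite[\S3]{HS2}. That remainder is thus the deficit in the variational
principle plus the deficit in Bessel's inequality, which is why its sign can be
known without computing it.

\end{document}
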